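\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Limit Law for the Outcome of a Noisy Sweep Through a Saddle-Node
Bifurcation on a Fractal Basin Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An orbit swept slowly through a saddle-node bifurcation on a fractal basin
boundary can end on any of several attractors. Breban, Nusse and Ott argued
that noise of amplitude $A$ affects the outcome through the ratio
$A/\delta^{5/6}$, where $\delta$ is the sweeping rate. We prove a limit law for
the capture probabilities themselves. It holds for smooth maps in any dimension
with bounded independent noise, and it is uniform up to arbitrarily large
values of $A/\delta^{5/6}$. The orbit may pass the site of the bifurcation
several times, leaving it at times set by successive zeros of the Airy
function. We find the joint law of these times to within a vanishing fraction
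of one iterate. It follows that (1) when returns are impossible, the scaling
function is an explicit theta series; (2) whenever $\delta^{5/6}\ll A\ll1$, the
capture probabilities tend to ratios of lengths determined by the unswept map
at the bifurcation; and (3) when returns are possible, the outcome has no
limiting periodic pattern in $1/\delta$, and the scaled noise and a single
phase do not suffice to determine the capture probability.
\end{abstract}

\maketitle

\section{Introduction}

A system with a drifting parameter can lose the attractor on which it sits. If
several other attractors are present, one would like to know which of them
takes over. Thompson and Soliman \cite{TS} observed that the answer can be
extremely sensitive when the attractor is lost in a saddle-node bifurcation on
a fractal basin boundary (see also \cite{NOY}).

Breban, Nusse and Ott \cite{BNO} studied this situation for maps whose
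parameter grows by $\delta$ per iterate. They found that the final attractor
looks periodic in $1/\delta$ and that the capture time is of order
$\delta^{-1/3}$. Their main result is that graphs of the capture probability
against the noise amplitude $A$, taken at corresponding points of different
periods, collapse when plotted against $A/\delta^{5/6}$. The graphs level off
at large noise, at a height which they related to the relative measure of the
basins. The evidence consisted of simulations and an order-of-magnitude
argument, and neither the scaling function nor the height was derived.
Nishikawa and Ott \cite{NO} later approximated the probability of landing in
one basin interval by linearizing along a noiseless orbit. Fractal effects in
rate-induced tipping are studied in \cite{WZA}.

Much more is known about the local passage through the fold. For flows, the
delay and its logarithmic correction are classical \cite{MR}, and noise causes
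early escape once $A$ is of order $\delta^{1/2}$ \cite{BG}. The weak-noise law
of the escape time for the normal form was obtained by Miller and Shaw
\cite{MS}; see also \cite{HB,BBZ}, and \cite{RRV} for the same diffusion in
random matrix theory. The variance for our first passage is the one implicit in
their formula. Noiseless passage for maps is treated in \cite{JK,CLT}. The
choice of attractor, however, is decided by the exit time \emph{modulo one
iterate}, which these results do not give.

For a constant parameter, the fractional part of the passage time is the
subject of the transition maps of Newhouse, Palis and Takens \cite{NPT} and of
Lavaurs \cite{Lav}. We borrow from that theory the Fatou coordinates and the
use of a logarithmic corrector. Astorg and Bianchi \cite{AB} recently allowed a
time-dependent, possibly random, parameter (see also \cite{HSV}). In their
theorem the parameter is constant to leading order during the passage, and the
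random perturbations average to a deterministic phase. In a sweep the parameter
changes sign, and the fluctuations of the phase survive in the limit. We also
use an angle variable for the Riccati equation, as Ermentrout and Kopell
\cite{EK} did for repeated passages in flows.

In this paper we obtain what is, to our knowledge, the first limit theorem for
the capture probabilities (Sec.~\ref{sec:law}). From it we deduce (1) the
scaling function, (2) the height of the plateau, together with its validity in
the whole range $\delta^{5/6}\ll A\ll1$, and (3) a correction to the periodic
picture of \cite{BNO}, caused by orbits that come back to the site of the
bifurcation (Sec.~\ref{sec:cons}). The proof is given in Sec.~\ref{sec:proof}.
Periodic orbits and forced oscillators are treated in Sec.~\ref{sec:per}.

\section{Probability That an Attractor Is Approached}

\subsection{Model}

We place the bifurcation at $\mu=0$, $z=0\in\mathbb R^d$, fix
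$\mu_s<0<\mu_f$, and consider
\begin{equation}\label{model}
z_{n+1}=F(z_n,\mu_n,\delta,A\omega_n),\qquad
\mu_n=\min(\mu_s+n\delta,\mu_f).
\end{equation}
Here $F(z,\mu,\delta,\omega)$ is $C^\infty$, and the $\omega_n$ are
independent, identically distributed, bounded random vectors of mean zero. They
need not have a density. Write $f_\mu=F(\cdot,\mu,0,0)$ and $f=f_0$; these maps
need not be invertible. The one-dimensional system of \cite{BNO} has
$F=f_\mu(z)+A\omega_n$. We make the following assumptions.

(A1) $f(0)=0$, and $f'(0)$ has a simple eigenvalue 1 with right and left
eigenvectors $\mathbf e,\mathbf e^*$, where $\mathbf e^*\mathbf e=1$. The other
eigenvalues have modulus less than 1. With derivatives taken at the origin,
\[
a=\tfrac12\mathbf e^*f''(\mathbf e,\mathbf e)>0,\qquad
b=\mathbf e^*\partial_\mu F>0,\qquad
\sigma^2={\rm Var}(\mathbf e^*\partial_\omega F\,\omega_0)>0 .
\]

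(A2) For $\mu_s\le\mu<0$ there is a continuous branch of linearly stable fixed
points (the node), which tends to $0$ as $\mu\to0$. The initial point $z_0$ is
fixed and lies in the basin of the node of $f_{\mu_s}$.

(A3) There are disjoint bounded open sets $U_1,\dots,U_J$ with
$0\notin\overline U_j$ and $f_\mu(\overline U_j)\subset U_j$ for
$0\le\mu\le\mu_f$.

The $U_j$ are trapping regions for the competing attractors, which may be of
any type. The \emph{capture probability} $P_j$ is the probability that
$z_n\in U_j$ for all large $n$. We use the scaled quantities
\begin{equation}\label{scales}
\epsilon=(ab\,\delta)^{1/3},\qquad h=a\sigma A,\qquad
s=\frac{h}{\epsilon^{5/2}}=\frac{a^{1/6}\sigma}{b^{5/6}}\,
\frac{A}{\delta^{5/6}},\qquad n_*=\frac{|\mu_s|}{\delta}.
\end{equation}

By the center manifold theorem \cite{Carr}, the map
$(z,\mu)\mapsto(f_\mu(z),\mu)$ has near the origin a locally invariant $C^5$
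manifold which is a graph over $\tilde x=a\,\mathbf e^*z$ and
$\tilde\mu=ab\mu$. On it the map is
\[
\tilde x\mapsto\tilde x+\tilde\mu+\tilde x^2+\gamma\tilde x^3
+\beta\tilde\mu\tilde x+O(\tilde x^4+\tilde\mu^2),
\]
which defines $\beta$ and $\gamma$. Our local coordinates are
$x=\tilde x+\frac12(\beta-\gamma)\tilde\mu$ and the displacement
$y\in\ker\mathbf e^*$ of $z$ from the manifold. We use them in a small
neighborhood of the origin, disjoint from the $U_j$, which we call the
\emph{bottleneck}. There $f_\mu$ multiplies a suitable norm $|y|$ by at most
$\Lambda<1$. We set
\begin{equation}\label{consts}
\kappa=\gamma-1,\qquad
c_0=\tfrac12(1+\gamma-\beta)-b^{-1}\mathbf e^*\partial_\delta F .
\end{equation}

\subsection{Phase of an Orbit Leaving the Saddle-Node}
\label{sec:phase}

This subsection concerns only the unswept map $f$ at $\mu=0$, and recalls the
construction of its Fatou coordinates. On the center manifold $f$ acts as
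$g(x)=x+x^2+\gamma x^3+O(x^4)$. The function
\[
\phi(x)=-1/x-\kappa\ln|x|
\]
satisfies $\phi\circ g=\phi+1+O(x^2)$ and $(\phi\circ g)'/\phi'=1+O(x^2)$.
Since the steps of $g$ have size comparable to $x^2$, these errors add up to
$O(|x|)$ along a forward or backward orbit that goes from $x$ to $0$.

Fix a small $\rho_0>0$. For $0<x\le2\rho_0$ the limit
$\phi^+(x)=\lim_n[\phi(g^{-n}x)+n]$ therefore exists, has a positive continuous
derivative, and obeys $\phi^+\circ g=\phi^++1$ and $\phi^+=\phi+O(x)$. Let
$\Psi(\theta)$ be the point of the center manifold where $\phi^+=\theta$, and
extend $\Psi$ to all of $\mathbb R$ by $\Psi(\theta+1)=f(\Psi(\theta))$. This
parametrizes the curve along which orbits leave the saddle-node.

On the other side, the open set $\mathcal C=\{-\rho_0<x<0,\ |y|<|x|^3\}$ is
mapped into itself, and in it $x$ again evolves as $x+x^2+\gamma x^3+O(x^4)$.
Let $B_0=\bigcup_nf^{-n}(\mathcal C)$ be the basin of the saddle-node. On $B_0$
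the limit $\Phi(z)=\lim_n[\phi(x(f^nz))-n]$ exists and is continuous. It obeys
$\Phi\circ f=\Phi+1$, and $\Phi=\phi(x)+O(|x|)$ on $\mathcal C$.

For $j\ge1$ let $B_j=\bigcup_nf^{-n}(U_j)$. Define
\begin{equation}\label{ER}
E_j=\{\tau:\Psi(-\tau)\in B_j\}\quad(0\le j\le J),\qquad
R(\tau)=-\tau-\Phi(\Psi(-\tau))\quad(\tau\in E_0).
\end{equation}
The $E_j$ are disjoint, open and 1-periodic, and $R$ is continuous and
1-periodic. We write $|E_j|$ for the length of $E_j\cap[0,1]$. The orbit
$\Psi(n-\tau)$ is said to have \emph{exit time} $\tau$. If $\tau\in E_j$ with
$j\ge1$, it goes to $U_j$. If $\tau\in E_0$, it comes back to the saddle-node
with $\Phi=n-\tau-R(\tau)$, so $R$ is a renormalized duration of the excursion.
Our last assumption is

(A4) $|E_0|+|E_1|+\dots+|E_J|=1$ and $|E_0|<1$.

The first part says that almost every point of the outgoing curve lies in one
of the basins. It holds, for example, if the remaining phases form a fractal of
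dimension less than one.

\subsection{Limit Law}
\label{sec:law}

Let $u(t)={\rm Ai}(-t)$, let $\lambda_1=2.338\ldots<\lambda_2<\cdots$ be its
zeros, and put $\lambda_0=-\infty$. Define the universal constants
\begin{equation}\label{pqH}
p_k=u'(\lambda_k)^2=\int_{-\infty}^{\lambda_k}u^2dt,\qquad
q_k=\int_{\lambda_{k-1}}^{\lambda_k}u^4dt,\qquad
H_k=-\int_{-\infty}^{\lambda_k}\frac{u^2}{p_k}\ln\frac{u^2}{p_k}\,dt .
\end{equation}
The two expressions for $p_k$ agree because $(u'^2+tu^2)'=u^2$. Set
\begin{equation}\label{Tk}
T_k=n_*+\frac{\lambda_k}{\epsilon}
+\kappa\Big(\ln\epsilon+\frac{H_k}{2}\Big)+c_0 .
\end{equation}
With independent standard normal variables $\mathcal N_k$, define a Markov chain
of exit times by
\begin{align}
p_1(\tau_1-T_1)&=s\sqrt{q_1}\,\mathcal N_1,\nonumber\\
p_{k+1}(\tau_{k+1}-T_{k+1})&=p_k\big[\tau_k+R(\tau_k)-T_k\big]
+s\sqrt{q_{k+1}}\,\mathcal N_{k+1}\quad\mbox{if }\tau_k\in E_0.\label{chain}
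\end{align}
The chain stops when $\tau_k\notin E_0$. For $j\ge1$ let $Q_j^K$ be the
probability that it stops in $E_j$ at some step $k\le K$. Let $Q_0^K$ be the
probability that $\tau_1,\dots,\tau_K$ all lie in $E_0$. These numbers depend
on $\delta$ and $A$ only through $s$ and the fractional parts of
$T_1,\dots,T_K$.

\medskip\noindent
{\bf Theorem.} {\it Assume (A1)--(A4). Fix $K\ge1$, $j\ge1$ and $s_0>0$, and
let $\delta\to0$ and $A\to0$.

(a) Uniformly for $s\ge s_0$, with no upper bound on $s$,
\begin{equation}\label{main}
Q_j^K-o(1)\le P_j\le Q_j^K+Q_0^K+o(1).
\end{equation}

(b) Fix $t\in(\lambda_K,\lambda_{K+1})$ and let
$n(t)=\lfloor n_*+t/\epsilon\rfloor$. Uniformly for $s$ in compact subsets of
$(0,\infty)$,
\begin{equation}\label{finite}
{\rm Prob}\{z_{n(t)}\in U_j\}=Q_j^K+o(1).
\end{equation}

(c) Suppose that $s\to0$ (the case $A=0$ is allowed) and that
$T_k\to\vartheta_k$ modulo 1 for $k\le K$. If the chain with $s=0$ and
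$T_k=\vartheta_k$ stops in $E_j$ by step $K$, then $P_j\to1$.}

\medskip
By (b), the scaled capture time is concentrated on the Airy zeros, and the
chain gives the weight of each zero and each attractor.

The gap $Q_0^K$ in \eqref{main} is zero if $E_0$ is empty. In general it can be
bounded as follows. Given the past, $\tau_k$ is normal with variance
$s^2q_k/p_k^2$. The Airy asymptotics \cite{AS} give $p_k\asymp k^{1/3}$ and
$q_k\asymp k^{-1}$. Hence, for an absolute constant $c>0$, this variance is at
least $1/4$ when $k\le cs^{6/5}$. The density of $\tau_k$ modulo 1 is then at
least $1-2\sum_{l\ge1}\exp(-\pi^2l^2/2)>1/2$, so that
\begin{equation}\label{gap}
Q_0^K\le\Big(\frac{1+|E_0|}{2}\Big)^K\qquad\mbox{for }K\le cs^{6/5}.
\end{equation}

\subsection{Scaling Function, Plateau, and Loss of Periodicity}
\label{sec:cons}

{\it (1) The scaling function.} If $E_0$ is empty, then uniformly for
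$s\ge s_0$,
\begin{equation}\label{theta}
P_j=\int_{E_j\cap[0,1]}\Big[1+2\sum_{l=1}^\infty
\exp\Big(-\frac{2\pi^2q_1}{p_1^2}\,l^2s^2\Big)
\cos2\pi l(\theta-T_1)\Big]d\theta+o(1).
\end{equation}
Indeed, the bracket is the density of $\tau_1$ modulo 1, and \eqref{main}
applies with $K=1$. Thus the curves collapse exactly along any sequence of rates
with $T_1$ fixed modulo 1. The leading term $|\mu_s|/\delta$ of $T_1$ gives the
period found in \cite{BNO}, and the next two terms give an unbounded drift of
the pattern. If $E_0$ is not empty, the integral in \eqref{theta} is the
contribution $Q_j^1$ of the first passage.

{\it (2) The plateau.} If $A\to0$ and $A/\delta^{5/6}\to\infty$, then
\begin{equation}\label{plateau}
P_j\to\frac{|E_j|}{|E_1|+\dots+|E_J|}.
\end{equation}
To see this, note that as $s\to\infty$ the conditional density of each $\tau_k$
modulo 1 tends uniformly to 1. So $Q_0^K\to|E_0|^K$ and
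$Q_j^K\to|E_j|\sum_{k=0}^{K-1}|E_0|^k$. Now let $K\to\infty$ in \eqref{main}.

The limit \eqref{plateau} depends only on the map $f$. It holds on both sides
of the threshold $A\sim\delta^{1/2}$ for early escape. Crossing that threshold
changes when the orbit leaves, but does not change the probabilities of its
destinations.

{\it (3) Loss of periodicity.} Suppose that $E_0$, $E_1$ and $E_2$ are
nonempty. Fix $\vartheta_1\in E_0$, and for large integers $l$ define
$\delta_l$ by $T_1=l+\vartheta_1$. These rates occupy the same position in
successive periods, with the drift taken into account. We claim that for every
$\eta>0$, and every sufficiently small fixed $s\ge0$,
\begin{equation}\label{nolimit}
\liminf_{l\to\infty}P_1\le\eta,\qquad\limsup_{l\to\infty}P_1\ge1-\eta .
\end{equation}

Since $dT_1/d(\epsilon^{-1})\sim3ab|\mu_s|\epsilon^{-2}$, the numbers
$1/\epsilon_l$ tend to infinity in steps that tend to zero. Therefore
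$T_2-T_1=(\lambda_2-\lambda_1)/\epsilon_l+{\rm const}$ accumulates at every
point modulo 1, and so does $T_2$. For $j=1$ or $2$, take a subsequence on
which $T_2\to\vartheta_2$ modulo 1, with
$\vartheta_2+p_1R(\vartheta_1)/p_2\in E_j$. At $s=0$ the chain with these
phases stops in $E_j$ at its second step. As the sets are open and $R$ is
continuous, it does so with probability greater than $1-\eta$ for all small $s$
and all nearby phases. Parts (a) and (c) now give \eqref{nolimit}.

The differences $T_k-T_1$ change little from one period to the next. This
explains why neighboring periods look alike, even though there is no limiting
pattern.

Returns are present in the main example of \cite{BNO}, which is the third
iterate of a logistic map plus $\mu\sin3\pi z$. We take from that paper the
numerical facts that the saddle-node is at $z_*\approx0.16$ and that the
outgoing curve meets the basin of the rightmost stable fixed point, which is
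near $0.96$ \cite{NO}. The outgoing curve is a forward invariant interval, so
it contains a neighborhood of $1-z_*$. The map takes the same value at $z$ and
$1-z$. Hence the points just to the right of $1-z_*$ lie in $B_0$, and $E_0$ is
nonempty.

\section{Derivation of the Limit Law}
\label{sec:proof}

All limits below are taken along a sequence $(\delta,A)\to(0,0)$. We write
$o_P(1)$ for a quantity that tends to zero in probability.

\subsection{Motion in the Bottleneck}
\label{sec:local}

Let
\[
t_n=\epsilon(n-n_*-c_0),\qquad\nu_n=\epsilon^2t_n+\epsilon^3/2,\qquad
\xi_n=\sigma^{-1}\mathbf e^*\partial_\omega F\,\omega_n .
\]
The $\xi_n$ are bounded and independent, with mean 0 and variance 1. Taylor
expansion of \eqref{model} gives
\begin{align}
x_{n+1}&=x_n+(\nu_n+x_n^2)(1+\gamma x_n)+h\xi_n+r_n,\label{nf}\\
|y_{n+1}|&\le\Lambda|y_n|+C(\delta+A),\label{y}\\
|r_n|&\le C\big[x_n^4+\nu_n^2+\chi_n(|x_n|+|\nu_n|+\chi_n)\big],\qquad
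\chi_n=|y_n|+\delta+A.\label{r}
\end{align}
The shift from $\tilde x$ to $x$ has changed the coefficient of $\tilde\mu x$
from $\beta$ to $\gamma$. The change of this shift during one step, together
with $\partial_\delta F$, adds $(\frac12-c_0)\epsilon^3$ to $\tilde\mu_n$, and
the sum is $\nu_n$. There is no term linear in $y$ in \eqref{nf}, because
$\mathbf e^*f'(0)y=0$.

We need to treat two kinds of passage through the bottleneck. The \emph{first
passage} is made by the orbit that has followed the node. A \emph{return}
starts from nonrandom data $(n_0,z_{n_0})$ with $\mu_{n_0}\to0$ and
$z_{n_0}\to z\in B_0$. Its entrance time is $\tau^-=n_0-\Phi(z)$. Advancing
$n_0$ by a fixed number of steps does not change $\tau^-$. For any fixed
$\rho>0$ we may therefore assume that $z\in\mathcal C$ and $|x(z)|<\rho$.

A passage is \emph{completed} if the orbit stays in the bottleneck until a
first time $N$ with $x_N\ge\rho_0$, and if $\mu_N\to0$ and $y_N\to0$. Its exit
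time is $\tau^+=N-\phi^+(x_N)$. Suppose that at some time $n\le N$ of a passage
we have $\mu_n\to0$ and $y_n\to0$, while $x_n$ is bounded below by a positive
constant. Then only boundedly many steps remain, and each tends to a step of
$f$. So the passage is completed, and
\begin{equation}\label{ends}
\tau^+=n-\phi(x_n)+O(x_n)+o(1).\qquad\mbox{Similarly,}\quad
\tau^-=n_0-\phi(x_{n_0})+O(\rho)+o(1).
\end{equation}

The following estimate is used at every noise level. Let $\ell\to0$ be a length
with $\ell\ge\epsilon$, and put $w_n=(x_n^2+\ell^2)^{1/2}$. Suppose that, for a
constant $M$, we have $h\le M\ell^{5/2}$, $|y_{n_0}|\le Mw_{n_0}^{5/2}$, and
$|\nu_n|\le M\ell^2$ at the times considered. If $\rho$ is small, then for as
long as $|x_n|<\rho$,
\begin{equation}\label{step}
r_n=O(w_n^{7/2}),\qquad x_{n+1}-x_n=\nu_n+x_n^2+O(w_n^{5/2}).
\end{equation}
The constants depend on $M$ but not on $\rho$. To prove this, choose $M'\ge M$
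so that the last term of \eqref{y} is at most
$\frac12(1-\Lambda)M'\ell^{5/2}$. If $|y_n|\le M'w_n^{5/2}$, then \eqref{step}
follows from \eqref{nf} and \eqref{r}. Hence $w_{n+1}=w_n[1+O(w_n)]$, and
\[
|y_{n+1}|\le\tfrac12(1+\Lambda)M'w_n^{5/2}\le M'w_{n+1}^{5/2},
\]
which closes the induction.

Equation \eqref{step} has three consequences. First,
$x_{n+1}-x_n\ge w_n^2/2-C\ell^2$, so the orbit cannot leave $|x|<\rho$ to the
left. Second, the steps are $O(w_n^2)$, so the number of steps needed to go
from $x<0$ to $x\ge\rho$ tends to infinity. By \eqref{y}, $y\to0$ on arrival.
Third, the lower bound on the step and the mean value theorem give
$w_n^{3/2}\le4\int_{x_n}^{x_{n+1}}(x^2+\ell^2)^{-1/4}dx+C\ell^{3/2}$. Summing
over $O(1/\ell)$ consecutive steps, we obtain
\begin{equation}\label{sum}
\sum_nw_n^{3/2}\le C\rho^{1/2}+o(1).
\end{equation}

\subsection{Following the Node}
\label{sec:node}

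Fix a small $\mu_a>0$. The interval $[\mu_s,-\mu_a]$ is covered by finitely
many intervals, on each of which the maps $f_\mu$ contract a neighborhood of
the node in some fixed norm. Therefore, when $\mu_n$ reaches $-\mu_a$, at a
time $n_a$, the orbit is within $o(1)$ of the node. It has then been in the
bottleneck for a time of order $1/\delta$. By \eqref{y},
$|y_n|\le C(\delta+A)$ for the rest of the first passage.

For $t_n<0$ put $v_n=\epsilon|t_n|^{1/2}$, so that
$v_{n+1}^2=v_n^2-\epsilon^3$. If $|x_n|\le2v_n$, $v_n\ge\epsilon$ and
$\chi_n\le v_n^2$, then \eqref{nf} becomes
\begin{equation}\label{early}
x_{n+1}=x_n-v_n^2+x_n^2+h\xi_n+O(v_n^3).
\end{equation}
Also $x_{n_a}=-v_{n_a}+O(v_{n_a}^3)+o(1)$, from the position of the node. The
constants in both estimates are independent of $\mu_a$.

{\it Bounded $s$.} The function $X=-u'/u$ solves $X'=t+X^2$, and
$X=-|t|^{1/2}+O(1/|t|)$ as $t\to-\infty$ \cite{AS}. It follows that
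$X''=1+2X(t+X^2)$ is bounded there. So $\bar x_n=\epsilon X(t_n)$ satisfies
\eqref{early} without the noise term.

Fix a large $\Theta$, and let $n_0$ be the last time with $t_n\le-\Theta$. For
$n_a\le n\le n_0$ we have $|\bar x_n+v_n|\le v_n/4$,
$0\le1+2\bar x_n\le1-v_n$, and $v_n^3\ge4\epsilon^3$. Define
\[
G_{n_a}=0,\qquad G_{n+1}=(1+2\bar x_n)G_n+h\xi_n .
\]
This is a linear combination of the $\xi_i$. Since $v_n$ decreases, induction
shows that the sum of the squared coefficients is at most
$h^2/v_n\le s^2\epsilon^4$. Hoeffding's inequality then gives
${\rm Prob}\{|G_n|>\epsilon^{3/2}\}\le2\exp(-c/\epsilon)$. There are
$O(\epsilon^{-3})$ steps, so with probability tending to one
$|G_n|\le\epsilon^{3/2}$ throughout.

On that event, $\Delta_n=x_n-\bar x_n-G_n$ obeys
\[
|\Delta_{n+1}|\le(1-v_n)|\Delta_n|+2\Delta_n^2+Cv_n^3
\]
while $|x_n|\le2v_n$. Put $C_1=4C$, and take $\mu_a$ so small that
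$4C_1v_{n_a}\le1$ and $|\Delta_{n_a}|\le C_1v_{n_a}^2$. If
$|\Delta_n|\le C_1v_n^2$, then $|x_n|\le2v_n$ and
$|\Delta_{n+1}|\le C_1(v_n^2-v_n^3/4)\le C_1v_{n+1}^2$. Hence, with probability
tending to one,
\begin{equation}\label{entry}
|x_{n_0}-\bar x_{n_0}|\le C_1(\Theta+1)\epsilon^2+|G_{n_0}|,\qquad
\mbox{where }\langle G_{n_0}^2\rangle\le s^2\epsilon^4 .
\end{equation}
The constant $C_1$ does not depend on $\Theta$.

{\it The case $s\to\infty$.} Fix $\eta>0$ and let $\ell=\eta h^{2/5}$. Then
$\epsilon=o(\ell)$ and $h=o(\ell^2)$. Let $n_0$ be the last time with
$t_n<0$ and $v_n\ge\ell$. If $n<n_0$ and $|x_n+v_n|\le v_n/2$, then
\eqref{early} gives
\[
|x_{n+1}+v_{n+1}|\le(1-\tfrac32v_n)\tfrac12v_n+O(v_n^3)+o(v_n^2)
\le\tfrac12v_{n+1},
\]
provided that $\mu_a$ is small. So for every realization of the noise
\begin{equation}\label{entry2}
-\tfrac32v_n\le x_n\le-\tfrac12v_n\qquad(n_a\le n\le n_0).
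\end{equation}

\subsection{Passage When the Noise Is at Most of Order $\delta^{5/6}$}
\label{sec:crit}

\noindent
{\bf Lemma 1.} {\it Let $s\to s_\infty<\infty$. For $k=1$ consider the first
passage and put $\zeta=0$. For $k\ge2$ consider a return with
$p_{k-1}(\tau^--T_{k-1})\to\zeta\in\mathbb R$. Then the passage is completed
with probability tending to one, and $p_k(\tau^+-T_k)$ converges in law to a
normal variable with mean $\zeta$ and variance $s_\infty^2q_k$.}

\medskip
To prove this we compare the orbit with the Airy solution in an angle variable,
in which that solution has no poles. Write
\[
u=\sqrt m\cos\bar\alpha,\qquad u'=-\sqrt m\sin\bar\alpha,\qquad m=u^2+u'^2,
\]
with $\bar\alpha$ continuous and $\bar\alpha=\arctan X$ for $t<\lambda_1$. From
$u''=-tu$ we get
\begin{equation}\label{prufer}
\bar\alpha'=\Omega(\bar\alpha,t),\qquad
\Omega(\alpha,t)=t\cos^2\alpha+\sin^2\alpha,\qquad
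m'=(1-t)(u^2)'=-m\,\partial_\alpha\Omega(\bar\alpha,t).
\end{equation}
The angle $\bar\alpha$ equals $(i-\frac12)\pi$ only at $t=\lambda_i$, and there
$\bar\alpha'=1$ and $m=p_i$.

Take $\ell=\epsilon$ in Sec.~\ref{sec:local}, write $m_n=m(t_n)$, and define
\begin{gather*}
\alpha_n=(k-1)\pi+\arctan(x_n/\epsilon),\qquad e_n=\alpha_n-\bar\alpha(t_n),\\
L_n=\ln(w_n/\epsilon)=-\ln|\cos\alpha_n|,\qquad
D_n=m_n\,(e_n/\epsilon-\kappa L_n).
\end{gather*}
Let $n_1$ be the first $n\ge n_0$ with $x_n\ge\rho$ or $|e_n|>\epsilon^{2/3}$.
Before $n_1$ we have $\bar\alpha(t_n)<(k-\frac12)\pi+\epsilon^{2/3}$. So $t_n$
stays in a bounded interval, $n_1-n_0=O(1/\epsilon)$, and \eqref{step} and
\eqref{sum} apply. Constants may now depend on $k$ and $\Theta$.

{\it Values of $D_n$ at the ends.} Suppose that $|x_n|$ is bounded away from
zero and $|e_n|\le\epsilon^{2/3}$. Let $i=k$ if $x_n>0$, and $i=k-1$ if
$x_n<0$. Then $\alpha_n=(i-\frac12)\pi-\epsilon/x_n+O(\epsilon^3)$. Hence
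$t_n-\lambda_i=O(\epsilon^{2/3})$, and
\[
\bar\alpha(t_n)=(i-\tfrac12)\pi+t_n-\lambda_i+O(\epsilon^{4/3}),\qquad
m_n=p_i+O(\epsilon^{2/3}).
\]
Since $L_n=\ln|x_n|-\ln\epsilon+o(1)$, substitution gives
\begin{equation}\label{Dends}
D_n=-p_i\big[n-\phi(x_n)-T_i+\kappa H_i/2\big]+o(1).
\end{equation}
For a return, $t_{n_0}-\lambda_{k-1}$ and $e_{n_0}$ are
$O(\epsilon|\ln\epsilon|)$. Thus \eqref{Dends} applies at $n_0$, and $D_{n_0}$
is bounded. For the first passage, $|e_{n_0}|\le|x_{n_0}-\bar x_{n_0}|/\epsilon$,
and \eqref{entry} gives, with probability tending to one,
\begin{equation}\label{D0}
|D_{n_0}|\le m(t_{n_0})\big[C\Theta+|G_{n_0}|/\epsilon^2\big].
\end{equation}
Here $C$ is independent of $\Theta$.

{\it One step.} Put $V_n=\epsilon^2t_n+x_n^2$. In one unit of $n$, the Riccati
equation $dx/dn=\epsilon^2t+x^2$, $dt/dn=\epsilon$, carries $x_n$ to
\[
\hat x_n=x_n+V_n+x_nV_n+\epsilon^3/2+O(w_n^4).
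\]
By \eqref{nf} and \eqref{step},
\[
x_{n+1}-\hat x_n=\kappa x_nV_n+h\xi_n+O(w_n^{7/2})=O(w_n^{5/2}).
\]
Between $\hat x_n$ and $x_{n+1}$ the derivative of $\arctan(x/\epsilon)$ is
$\epsilon w_n^{-2}[1+O(w_n)]$. Moreover,
$L_{n+1}-L_n=x_nV_n/w_n^2+O(w_n^{3/2})$ by \eqref{step}, and
$\epsilon h/w_n^2=s\epsilon^{3/2}\cos^2\alpha_n$. Let $S_n$ be the flow map of
$\alpha'=\Omega(\alpha,t)$ from $t_n$ to $t_{n+1}$; it is the Riccati flow
written in the angle. We obtain
\begin{equation}\label{angle}
\alpha_{n+1}=S_n(\alpha_n)+\kappa\epsilon(L_{n+1}-L_n)
+s\epsilon^{3/2}\xi_n\cos^2\alpha_n+O(\epsilon w_n^{3/2}).
\end{equation}
By \eqref{prufer}, $S_n'(\bar\alpha(t_n))=m_n/m_{n+1}$, and $S_n''=O(\epsilon)$
everywhere. Subtracting $\bar\alpha(t_{n+1})=S_n(\bar\alpha(t_n))$ from
\eqref{angle} and multiplying by $m_{n+1}/\epsilon$ gives
\begin{equation}\label{Dstep}
D_{n+1}-D_n=-\kappa(m_{n+1}-m_n)L_n
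+s\epsilon^{1/2}m_{n+1}\xi_n\cos^2\alpha_n+O(e_n^2+w_n^{3/2}).
\end{equation}

{\it Summation.} We sum \eqref{Dstep} from $n_0$ up to any time not later than
$n_1$. The error terms contribute $O(\rho^{1/2})+o(1)$, by \eqref{sum} and
$e_n^2\le\epsilon^{4/3}$.

In the first term, \eqref{prufer} and $|e_n|\le\epsilon^{2/3}$ give
\[
m_{n+1}-m_n=-\epsilon m_n(1-t_n)\sin2\alpha_n+O(\epsilon^{5/3}),
\]
while $0\le L_n\le|\ln\epsilon|$. The function $\sin2\alpha\,\ln|\cos\alpha|$
extends to a uniformly continuous function on $\mathbb R$, so we may replace
$\alpha_n$ in it by $\bar\alpha(t_n)$. Therefore $\sum(m_{n+1}-m_n)L_n$ differs
by $o(1)$, uniformly in the upper limit, from the integral of
$\frac12m'\ln(m/u^2)$ over the corresponding range of $t$.

In the second term, $m_{n+1}\cos^2\alpha_n=u(t_n)^2+O(\epsilon^{2/3})$, and
this coefficient is determined before $\xi_n$ is drawn. By Doob's inequality,
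the partial sums differ uniformly by $o_P(1)$ from those of
$s\epsilon^{1/2}\sum u(t_n)^2\xi_n$. The maximum modulus of the latter is
bounded in probability.

It follows that $\max_{n_0\le n\le n_1}|D_n|$ is bounded in probability, and so
is $e_{n_1}/(\epsilon\ln\epsilon)$. Thus, with probability tending to one,
$|e_{n_1}|\le\epsilon^{2/3}$ and $x_{n_1}\ge\rho$. The passage is then
completed, \eqref{Dends} applies at $n_1$, and $t_{n_1}\to\lambda_k$. By
Kolmogorov's maximal inequality we may end the sum
$\epsilon^{1/2}\sum u(t_n)^2\xi_n$ at $t_n=\lambda_k$, with an error $o_P(1)$.
By Lindeberg's theorem this sum is asymptotically normal, with mean zero and
variance $\int u^4dt$ taken over the passage.

The deterministic integral can be evaluated. We have
$\int_{-\infty}^{\lambda_i}m'\ln m\,dt=p_i\ln p_i-p_i$. Integration by parts
gives
\[
\int_{-\infty}^{\lambda_i}m'\ln u^2\,dt
=\int_{-\infty}^{\lambda_i}(1-t)(u^2\ln u^2-u^2)'\,dt
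=\int_{-\infty}^{\lambda_i}u^2\ln u^2\,dt-p_i .
\]
Hence
\begin{equation}\label{entropy}
\int_{-\infty}^{\lambda_i}\tfrac12m'\ln(m/u^2)\,dt=\tfrac12p_iH_i .
\end{equation}

For a return, combine \eqref{ends}, \eqref{Dends}, \eqref{Dstep} and
\eqref{entropy}. The terms in $H_k$ and $H_{k-1}$ cancel, leaving
\begin{equation}\label{transfer}
p_k(\tau^+-T_k)=p_{k-1}(\tau^--T_{k-1})
-s\epsilon^{1/2}\!\!\sum_{\lambda_{k-1}<t_n\le\lambda_k}\!\!u(t_n)^2\xi_n
+O(\rho^{1/2})+o_P(1).
\end{equation}
The times $\tau^\pm$ do not depend on $\rho$. Letting $\rho\to0$ after
$\epsilon\to0$ proves the lemma for $k\ge2$.

For the first passage the sum in \eqref{transfer} starts at $t_n=-\Theta$, and
the first term on the right is replaced by
\[
-D_{n_0}-\frac\kappa2\int_{-\infty}^{-\Theta}m'\ln(m/u^2)\,dt .
\]
Since $m(-\Theta)$ decays faster than any power of $\Theta$, \eqref{D0} shows
that this expression is small in probability for large $\Theta$. We let
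$\epsilon\to0$, then $\rho\to0$, and finally $\Theta\to\infty$. This proves
Lemma 1.

\subsection{Passage When the Noise Is Much Larger Than $\delta^{5/6}$}
\label{sec:strong}

For stronger noise the orbit need not stay near the Airy solution. It may leave
long before the bifurcation, after many failed attempts. We avoid describing
this motion by showing that the last part of the escape randomizes the phase,
whatever happened earlier.

\medskip\noindent
{\bf Lemma 2.} {\it Let $s\to\infty$. Consider the first passage, or a return
with $\nu_{n_0}=o(h^{4/5})$. Then the passage is completed and
$\nu_N=o(h^{4/5})$, uniformly over realizations of the noise. The law of
$\tau^+$ modulo 1 tends to the uniform law.}

\medskip
Fix $\eta>0$ and take $\ell=\eta h^{2/5}$, so that $h=\eta^{-5/2}\ell^{5/2}$
and $\epsilon=o(\ell)$. By \eqref{entry2} or by hypothesis, we start with
$-\rho<x_{n_0}<0$ and $|\nu_{n_0}|\le\frac32\ell^2$. Equation \eqref{step}
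applies while $|\nu_n|\le2\ell^2$.

Once $\nu_n\ge\ell^2$, it gives $x_{n+1}-x_n\ge w_n^2/2$. Then
$\arctan(x_n/\ell)$ gains at least $\ell/4$ per step, and the orbit reaches
$\rho$ within $O(1/\ell)$ further steps. Meanwhile $\nu_n$ changes by only
$O(\epsilon^3/\ell)=o(\ell^2)$. So the passage is completed, and
$|\nu_n|\le2\eta^2h^{4/5}$ from the first time that $x_n>0$ until the time $N$.
Because $\eta$ is arbitrary, $\nu_n=o(h^{4/5})$ on this time interval,
uniformly over realizations.

Keep $\eta$ fixed again; constants may depend on it. Let $n_1$ be the first
time that $x_n\ge\ell$, and condition on the history up to $n_1$. All of the
following estimates are uniform in that history. We have
$x_{n_1}=\ell[1+o(1)]$. For $n\ge n_1$ we have $\nu_n=o(\ell^2)$, and therefore
\begin{equation}\label{mono}
x_{n+1}-x_n=x_n^2\big[1+o(1)+O(x_n^{1/2})\big]
\end{equation}
while $x_n<\rho$. The orbit increases and reaches $\rho$ in $O(1/\ell)$ steps.
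Since $\phi'(x)=x^{-2}(1-\kappa x)$, Eqs.~\eqref{nf} and \eqref{step} give
\begin{equation}\label{phistep}
\phi(x_{n+1})-\phi(x_n)=1+\frac{\nu_n+h\xi_n}{x_n^2}
+O\Big(\frac{|\nu_n|}{x_n}+x_n^{3/2}\Big).
\end{equation}

Let $x_n^0$ be the continuation from time $n_1$ with the noise switched off,
and let $\tau^0$ be its exit time. This time is determined by the history. The
continuation satisfies \eqref{mono} and \eqref{phistep} with $\xi_n=0$. Let
$n_2$ be the first time that either orbit reaches $\rho$, and put
\[
Z_n=\phi(x_n)-\phi(x_n^0),\qquad W_n=h\sum_{i=n_1}^{n-1}\xi_i/x_i^2 .
\]
On $[\ell,\rho]$ the derivative of $x^{-2}$ with respect to $\phi$ is
$O(1/\ell)$. So $|\nu_n|\,|x_n^{-2}-(x_n^0)^{-2}|\le o(\ell)|Z_n|$. Subtracting
the two versions of \eqref{phistep}, summing, and using \eqref{sum}, we find
\begin{equation}\label{ZW}
\max_{n\le n_2}|Z_n-W_n|\le o(1)\Big(1+\max_{n\le n_2}|Z_n|\Big)+C\rho^{1/2}.
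\end{equation}

The martingale $W_n$ has increments $O(h/\ell^2)=o(1)$. By \eqref{mono}, the
sum of their conditional variances is
\[
h^2\sum_{i=n_1}^{n_2-1}x_i^{-4}
=h^2\int_{\ell}^{x_{n_2}}x^{-6}dx+o(1)\le\frac1{5\eta^5}+o(1).
\]
Doob's inequality and \eqref{ZW} show that $\max|Z_n|$ is bounded in
probability. Consequently both $x_{n_2}$ and $x_{n_2}^0$ are bounded away from
zero in probability, and the sum of the variances tends in probability to
$1/(5\eta^5)$.

A martingale whose increments tend uniformly to zero, and whose summed
conditional variances converge in probability to a constant, is asymptotically
normal with that variance \cite{HH}. This applies to $W_{n_2}$. By \eqref{ends}
and \eqref{ZW},
\[
\tau^+-\tau^0=-W_{n_2}+O(\rho^{1/2})+o_P(1).
\]
Letting $\rho\to0$, we see that the conditional law of $\tau^+-\tau^0$ tends to
the centered normal law of variance $1/(5\eta^5)$. This holds along every
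sequence of histories, and hence uniformly. For each integer $l\ne0$ it follows
that
\[
\limsup\big|\langle\exp(2\pi{\rm i}\,l\tau^+)\rangle\big|
\le\exp\big[-2\pi^2l^2/(5\eta^5)\big].
\]
The left side does not depend on $\eta$, so it is zero. This proves Lemma 2.

\subsection{Successive Passages}
\label{sec:succ}

It suffices to prove the Theorem along sequences on which
$s\to s_\infty\in[0,\infty]$ and $T_k\to\vartheta_k$ modulo 1 for $k\le K$,
since every sequence has such a subsequence. If $s_\infty<\infty$, the
\emph{limiting chain} is \eqref{chain} with $s=s_\infty$ and
$T_k=\vartheta_k$. If $s_\infty=\infty$, it is a sequence of independent
uniform phases, stopped on leaving $E_0$. Denote its probabilities by
$\bar Q_j^K$.

If $0<s_\infty<\infty$, each $\tau_k$ has a density. By (A4) it lies almost
surely in one of the open sets $E_j$. For almost every value of
$(\mathcal N_1,\dots,\mathcal N_K)$, the outcome is then locally constant in
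the parameters. Hence $Q_j^K\to\bar Q_j^K$ and $\sum_{j=0}^J\bar Q_j^K=1$. The
same two statements hold for $s_\infty=\infty$, as computed in
Sec.~\ref{sec:cons}.

Consider a nonrandom sequence of exit states $(N,z_N)$ of completed passages,
with $\tau^+=n'+\theta+o(1)$, where $n'$ is an integer and $\theta$ is fixed.
Since $N-n'$ is bounded, $z_{n'+i}\to\Psi(i-\theta)$ for each large fixed $i$,
uniformly in the subsequent noise. There are two cases of interest.

(i) If $\theta\in E_j$ with $j\ge1$, the orbit enters $U_j$ within a bounded
number of steps. It then stays there, because by compactness (A3) persists for
small $\delta$ and $A$ and for $-o(1)\le\mu\le\mu_f$.

(ii) If $\theta\in E_0$, the orbit begins a return, with
\[
\tau^-=n'+i-\Phi(\Psi(i-\theta))=\tau^++R(\theta)+o(1).
\]
Suppose that $s_\infty<\infty$ and that $\tau^+-T_k$ converges. Then Lemma 1
gives the next exit time the law prescribed by \eqref{chain}. If instead
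$s_\infty=\infty$ and $\nu_N=o(h^{4/5})$, then Lemma 2 makes the next phase
uniform and preserves the condition on $\nu$.

For $s_\infty<\infty$, fix $t\in(\lambda_K,\lambda_{K+1})$. Let $\mathcal E_j$
be the event $z_{n(t)}\in U_j$, and let $\mathcal E_0$ be the event that
$z_{n(t)}$ is in the bottleneck. For $s_\infty=\infty$ and $j\ge1$, let
$\mathcal E_j$ be the event of capture by $U_j$. We claim that in each case
\begin{equation}\label{lower}
\liminf{\rm Prob}(\mathcal E_j)\ge\bar Q_j^K .
\end{equation}

We prove a conditional version by downward induction on $k\le K$. Take exit
states as above, with $\tau^+-T_k\to\theta-\vartheta_k$ if $s_\infty<\infty$,
or with $\nu_N=o(h^{4/5})$ if $s_\infty=\infty$. The assertion is that the
lower limit of the conditional probability of $\mathcal E_j$ is at least the
probability of outcome $j$ for the limiting chain started from $\tau_k=\theta$.

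If $\theta\notin E_0$, this follows from (i) or is trivial. If $\theta\in E_0$
and $k=K$, only $\mathcal E_0$ needs attention. By (ii) and Lemma 1, the next
passage contains the time $n(t)$ with probability tending to one. Finally, let
$\theta\in E_0$ and $k<K$. By (ii) and Skorokhod's representation theorem, the
next exit states can be coupled so that they satisfy the induction hypothesis
almost surely. The Markov property and Fatou's lemma give the assertion for $k$.
The same argument applied to the first passage gives \eqref{lower}.

For $j\ge1$ the event $\mathcal E_j$ implies capture by $U_j$. So \eqref{lower}
proves (c) and the lower bound in (a). The upper bound in (a) follows from the
lower bounds for the other attractors, since $\sum_jP_j\le1$. In (b), the events
$\mathcal E_0,\dots,\mathcal E_J$ are disjoint and their lower bounds add up to
one. Each probability therefore converges to its lower bound. This completes the
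proof of the Theorem.

\section{Periodic Orbits and Periodically Forced Differential Equations}
\label{sec:per}

The form \eqref{model} includes the stroboscopic map of a smooth periodically
forced differential equation. The dependence of $F$ on $\delta$ accounts for the
drift within one forcing period. The vector $\omega_n$ can list the values of a
piecewise constant noise during that period, as in the Duffing example of
\cite{BNO}. In that example the node has period three, so we now describe the
changes needed for a node of period $n_p>1$.

Measure time in units of $n_p$ iterates, and let $\delta$ be the drift per unit.
The composition of $n_p$ noisy steps again has the form \eqref{model}. Put the
origin at one point of the saddle-node cycle, and take the $U_j$ to be trapping
for a single iterate. For $\iota\in\{0,1/n_p,\dots,1-1/n_p\}$, let $f^\iota$
denote $\iota n_p$ unswept iterates.

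An orbit may now return to any point of the cycle. Let $E_0$ be the set of
$\theta$ such that $f^\iota\Psi(-\theta)\in B_0$ for some $\iota$. This
$\iota=\iota(\theta)$ is unique, locally constant and 1-periodic. Define
\[
R(\theta)=\iota(\theta)-\theta-\Phi\big(f^{\iota(\theta)}\Psi(-\theta)\big).
\]
The $k$th passage visits the origin at times in $\mathbb Z+o_k$, where
\[
o_1=0,\qquad\theta_k=\tau_k-o_k,\qquad o_{k+1}=o_k+\iota(\theta_k).
\]
Lemmas 1 and 2 use only that successive times differ by one, so they hold on
each of these grids. The calculation in (ii) becomes
$\tau^-=\tau_k+R(\theta_k)+o(1)$. Thus the Theorem holds, with the same proof,
when $E_j$ and $R$ are evaluated at $\theta_k$ in place of $\tau_k$. In
particular, \eqref{theta}, \eqref{plateau} and \eqref{nolimit} are unchanged.

\section{Discussion and Conclusions}

The 5/6 law of \cite{BNO} identifies the noise level at which the outcome of a
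sweep becomes random. We have determined the distribution of that outcome. For
maps of any dimension satisfying (A1)--(A4) we have proved
\begin{itemize}
\item that the successive exit times follow the chain \eqref{chain}, in which
the system enters only through a few Taylor coefficients, the sets $E_j$ and the
function $R$, and the noise enters only through its variance;
\item that without returns the scaling function is the theta series
\eqref{theta};
\item that the capture probabilities have the limits \eqref{plateau} throughout
the range $\delta^{5/6}\ll A\ll1$;
\item that returns bring in further phases, set by the higher Airy zeros, which
rule out a limiting periodic pattern.
\end{itemize}

Some limitations remain. We have given no rate of convergence, and we have
assumed bounded noise. We have not verified (A1)--(A4) rigorously for the
particular examples of \cite{BNO}. When returns are possible and $s$ is fixed,
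\eqref{finite} determines the probability of capture after any given number of
passages. The probability of eventual capture, however, is determined only to
within $\lim_KQ_0^K$. By \eqref{gap} this remainder is exponentially small in
$s^{6/5}$, but we have not shown that it vanishes. The difficulty is that the
variances $s^2q_k/p_k^2$ are summable, so that late passages are almost
deterministic.

\begin{thebibliography}{99}
\bibitem{TS} J. M. T. Thompson and M. S. Soliman, Proc. R. Soc. London A
{\bf 432}, 101 (1991).
\bibitem{NOY} H. E. Nusse, E. Ott, and J. A. Yorke, Phys. Rev. Lett. {\bf 75},
2482 (1995).
\bibitem{BNO} R. Breban, H. E. Nusse, and E. Ott, Phys. Rev. E {\bf 68}, 066213
(2003); arXiv:nlin/0303059.
\bibitem{NO} T. Nishikawa and E. Ott, Chaos {\bf 24}, 033107 (2014).
\bibitem{WZA} J. Q. Wang, Y. Zheng, and E. G. Altmann, {\it Fractals in
rate-induced tipping}, arXiv:2601.16373.
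\bibitem{MR} E. F. Mishchenko and N. Kh. Rozov, {\it Differential Equations with
Small Parameters and Relaxation Oscillations} (Plenum, New York, 1980).
\bibitem{BG} N. Berglund and B. Gentz, {\it Noise-Induced Phenomena in Slow-Fast
Dynamical Systems} (Springer, London, 2006).
\bibitem{MS} N. J. Miller and S. W. Shaw, Phys. Rev. E {\bf 85}, 046202 (2012).
\bibitem{HB} C. Herbert and F. Bouchet, {\it Predictability of escape for a
stochastic saddle-node bifurcation: when rare events are typical},
arXiv:1703.01450.
\bibitem{BBZ} B. Bergeot, N. Berglund, and I. Zogheib, {\it The dynamic
saddle-node bifurcation with noise on the slow variable}, arXiv:2512.10460.
\bibitem{RRV} J. A. Ram\'{\i}rez, B. Rider, and B. Vir\'ag, J. Amer. Math. Soc.
{\bf 24}, 919 (2011).
\bibitem{JK} S. Jelbart and C. Kuehn, {\it Extending discrete geometric singular
perturbation theory to non-hyperbolic points}, arXiv:2308.06141.
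\bibitem{CLT} J. Chu, J.-J. Lin, and J.-C. Tsai, {\it Slow passage through a
saddle-node bifurcation in discrete dynamical systems}, arXiv:2311.07242.
\bibitem{NPT} S. Newhouse, J. Palis, and F. Takens, Publ. Math. IH\'ES {\bf 57},
5 (1983).
\bibitem{Lav} P. Lavaurs, Ph.D. thesis, Universit\'e de Paris-Sud, Orsay (1989).
\bibitem{AB} M. Astorg and F. Bianchi, {\it Non-autonomous parabolic implosion},
arXiv:2603.27686.
\bibitem{HSV} K. Huneycutt, S. Sandberg-Clark, and L. Vivas, {\it A
non-autonomous model for parabolic implosion}, arXiv:2601.16311.
\bibitem{EK} G. B. Ermentrout and N. Kopell, SIAM J. Appl. Math. {\bf 46}, 233
(1986).
\bibitem{Carr} J. Carr, {\it Applications of Centre Manifold Theory} (Springer,
New York, 1981); G. Iooss, {\it Bifurcation of Maps and Applications}
(North-Holland, Amsterdam, 1979).
\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical
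Functions} (Dover, New York, 1965), Sec.~10.4.
\bibitem{HH} P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its
Application} (Academic Press, New York, 1980), Corollary 3.1.
\end{thebibliography}

\end{document}
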